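\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}

\title{\bf Short proofs of the a priori estimates for $-\Delta u=u^p+M|\nabla u|^q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We give an elementary proof of the universal estimate of Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron for positive solutions of $-\Delta u=u^p+M|\nabla u|^q$, where $1<p<\frac{N+2}{N-2}$, $q=\frac{2p}{p+1}$ and $|M|$ is small. It consists of one pointwise inequality and two applications of the maximum principle, and it does not assume the Gidas--Spruck theorem, which is the case $M=0$. It covers every $M\geq-\epsilon_0$, with an explicit $\epsilon_0$. We also derive their gradient estimates for $M>0$ from a single lemma.}

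\tableofcontents

\section{Introduction}

We consider positive $C^2$ solutions of
\begin{equation}\label{eq}
-\Delta u=u^p+M|\nabla u|^q
\end{equation}
in a domain $\Omega\subset\R^N$, with $p,q>1$ and $M\in\R$. An a priori estimate bounds $u(x)$ or $\nabla u(x)$ in terms of $d(x)=\operatorname{dist}(x,\partial\Omega)$, independently of $u$ and $\Omega$. If $\Omega=\R^N$ we put $d=\infty$ and call $u$ a {\it ground state}. By the strong maximum principle, a nonnegative solution is either positive or identically zero.

For $M=0$, \eqref{eq} is the Lane--Emden equation. Gidas and Spruck \cite{GS} showed by integral estimates that it has no ground state when $1<p<\frac{N+2}{N-2}$, and Chen and Li \cite{CL} reproved this by moving planes. Pointwise proofs, in the line of Cheng and Yau \cite{CY} and J.~Li \cite{Li}, reached the whole subcritical range much later. Lu \cite{Lu} obtained local estimates from a family of auxiliary functions with several parameters, and Wu \cite{Wu} simplified the argument for the Liouville theorem. See \cite{SWZ} for the $p$-Laplacian.

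For $M\neq0$, the equation keeps the scaling of the Lane--Emden equation exactly when $q=\frac{2p}{p+1}$. Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} proved a series of a priori estimates for \eqref{eq}, whose lettering we retain. We regard their Theorem E as the main one, since it has the hardest proof and contains the Gidas--Spruck theorem. We prove it in the following stronger form; the statement in \cite{BGV} is the last sentence, with an unspecified $\epsilon_0$.

\begin{thmE}
Let $N\geq3$, $1<p<\frac{N+2}{N-2}$, $q=\frac{2p}{p+1}$ and
$$\epsilon_0=\frac{N+2-(N-2)p}{12(p+1)}.$$
If $-\epsilon_0\leq M\leq M_0$, every positive solution of \eqref{eq} in $\Omega$ satisfies
\begin{equation}\label{E1}
\frac{|\nabla u|^2}{u^2}+u^{p-1}\leq c_{N,p,M_0}\,d^{-2}\quad\text{in }\Omega.
\end{equation}
In particular, for $|M|\leq\epsilon_0$ there is no ground state, we have
\begin{equation}\label{E2}
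u+|\nabla u|^{\frac2{p+1}}\leq c_{N,p}\,d^{-\frac2{p-1}}\quad\text{in }\Omega,
\end{equation}
and a positive solution in $B_R\setminus\{0\}$ satisfies $u(x)\leq c_{N,p}|x|^{-\frac2{p-1}}$ for $0<|x|<\frac R2$.
\end{thmE}

The proof in \cite{BGV} starts from a weighted integral inequality and a lemma selecting its parameters, both quoted from earlier work. It then estimates seven integrals and appeals to Trudinger's Harnack inequality for equations with unbounded coefficients. Another route to \eqref{E2} is to prove the Gidas--Spruck theorem first and then to blow up solutions with $M\to0$, using the doubling lemma of \cite{PQS} and elliptic compactness; this gives no value for $\epsilon_0$. For all $M>0$, ground states were excluded by Ma, Wu and Zhang \cite{MWZ} through long integral identities, and by Liu and Shi \cite{LS} through moving spheres with variable centres. These two papers include $p=\frac{N+2}{N-2}$, which we do not treat, and the second allows every $0<q\leq\frac{N+2}{N-2}$.

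Our proof uses no integral estimate, no compactness, and no known Liouville or Harnack theorem. For a suitable multiple $v$ of $u^{-\frac{p-1}2}$, we apply the maximum principle to
$$P=\frac{1+|\nabla v|^2}{2v}.$$
This bounds $P$ by $V=\max_{\overline B_1}v$, and hence gives $v\leq2v(0)+c\rho^2V$ in a small ball $B_\rho$. Comparison with the fundamental solution shows that $v$ grows from $B_\rho$ to $B_1$ by a factor at most $4\rho^{-\theta}$, with $\theta<2$. Therefore $V\leq cv(0)$, and the estimate closes.

Several ingredients are known. The function $P$ is the $P$-function of the Lane--Emden equation, used with integral estimates in \cite{CFPo,CFPe}; it is of the type considered in \cite{Li,Lu,Wu}. Wu \cite{Wu} combined the maximum principle for such a function with a lower bound for superharmonic functions, as in \cite{SZ}, to get the Liouville theorem. Passing from an oscillation bound and the fundamental solution to a Harnack inequality appears, for $p$-harmonic functions, in \cite{LPS}. We add two observations. First, with this same $P$, the gradient term contributes only a drift and a term having the sign of $M$. Second, the absorption just described yields the local estimate in one step.

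The other a priori estimates of \cite{BGV} concern $M>0$. They are easier, and we include them because they all follow from one lemma. The first two deal with $q\neq\frac{2p}{p+1}$.

\begin{thmA}
Let $N\geq1$, $p>1$, $q>\frac{2p}{p+1}$ and $M>0$. Positive solutions of \eqref{eq} in $\Omega$ satisfy
\begin{equation}\label{A}
|\nabla u|\leq c_{N,p,q}\left(M^{-\frac{p+1}{(p+1)q-2p}}+(Md)^{-\frac1{q-1}}\right).
\end{equation}
\end{thmA}

\begin{thmAp}
Let $N\geq1$, $p>1$, $1<q<\frac{2p}{p+1}$ and $M>0$. For some $c_{N,p,q}>0$, no ground state satisfies $u\leq c_{N,p,q}M^{\frac2{2p-(p+1)q}}$ in $\R^N$.
\end{thmAp}

In the scale invariant case, every $p>1$ is allowed once $M$ exceeds
$$M_\dagger=\left(\frac{p-1}{p+1}\right)^{\frac{p-1}{p+1}}\left(\frac{N(p+1)^2}{4p}\right)^{\frac p{p+1}}.$$

\begin{thmC}
Let $N\geq1$, $p>1$, $q=\frac{2p}{p+1}$, $0<\nu<1$ and $(1-\nu)M>M_\dagger$. Positive solutions of \eqref{eq} in $\Omega$ satisfy
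\begin{equation}\label{C}
|\nabla u|\leq c_{N,p,\nu}(Md)^{-\frac{p+1}{p-1}},
\end{equation}
and there is no ground state.
\end{thmC}

In \cite{BGV} the smaller number $(1-\nu)M-M_\dagger$ stands in place of $M$ in \eqref{C}. The last estimate is uniform in $M$.

\begin{thmD}
Let $N\geq2$, $p,q\in\bigl(1,\frac{N+3}{N-1}\bigr)$ and $M>0$. Then \eqref{E1} holds with a constant $c_{N,p,q}$. Hence there is no ground state, and $|\nabla u^a|\leq c_{N,p,q,a}\,d^{-\frac{2a}{p-1}-1}$ for every $a>0$.
\end{thmD}

The original statement has $q<\frac{N+2}N$ and one value of $a$. Bounds for $|\nabla\ln u|$ in wider ranges are due to He and Wang (see the account in \cite[Section 1.3]{LS}) and to Liang and Zhang \cite[Theorem 1.3]{LZ}. For these four theorems the method is the classical one of Bernstein, as in \cite{CY,Lions,BGV,LZ}, and we claim only a shorter execution. The results of \cite{BGV} on supersolutions and on large, radial and separable solutions are not considered here.

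Section 2 contains the whole proof of Theorem E, and Section 3 treats the other theorems. Throughout we use that positive solutions are $C^3$. This follows from interior Schauder regularity \cite{GT}, since $\xi\mapsto|\xi|^q$ is locally $C^{1,\alpha}$ for some $\alpha>0$.

\section{The $P$-function method}

\subsection{Preliminary inequalities}

We first record the usual cut-off computation.

\begin{lemma}\label{loc}
Let $W\geq0$ be continuous in $\overline B_R$ and $C^2$ where it is positive, with $W(0)>0$. Let $a>0$ and $\eta(x)=R-|x|^2/R$. Let $y$ be a maximum point of $\eta^aW$ and put $r=\eta(y)\in(0,R]$. Then, at $y$,
$$|\nabla W|\leq2a\,\frac Wr,\qquad \Delta W\leq2a(N+2+2a)\frac W{r^2}.$$
\end{lemma}

\begin{proof}
We have $|\nabla\eta|\leq2$ and $-\Delta\eta=2N/R\leq2N/r$. At $y$ there holds $\nabla\ln W=-a\nabla\ln\eta$ and $\Delta\ln W\leq-a\Delta\ln\eta\leq a(2N+4)r^{-2}$. Now use $\Delta W/W=\Delta\ln W+|\nabla\ln W|^2$.
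\end{proof}

In the rest of this section the assumptions of Theorem E are in force. Set
$$\beta=\frac2{p-1},\qquad m=2(\beta+1),\qquad\delta=\frac{m-N}2.$$
The condition $p<\frac{N+2}{N-2}$ means that $\delta>0$, and $\epsilon_0=\frac\delta{3m}$. Define $v$ by $u=(\lambda/v)^\beta$, where $\lambda=\sqrt{\beta(\beta+1)}$. Then
$$-\Delta u=\beta\lambda^\beta v^{-\beta-2}\left(v\Delta v-(\beta+1)|\nabla v|^2\right).$$
Since $\beta p=(\beta+1)q=\beta+2$, equation \eqref{eq} becomes
\begin{equation}\label{v}
v\Delta v=\frac m2\left(1+|\nabla v|^2\right)+\mu|\nabla v|^q,\qquad\mu=\beta^{q-1}\lambda^{2-q}M,
\end{equation}
that is,
\begin{equation}\label{Pg}
\Delta v=mP+g,\qquad P=\frac{1+|\nabla v|^2}{2v},\qquad g=\mu\frac{|\nabla v|^q}v.
\end{equation}
As $1<q<2$, we have $\beta^{q-1}\lambda^{2-q}\leq\frac m2$ and $|\nabla v|^q\leq1+|\nabla v|^2$. Thus $\mu\geq-\frac\delta6$ and
\begin{equation}\label{g}
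g\geq-\frac\delta3P.
\end{equation}

\begin{lemma}\label{key}
With $K=m+2|\mu|$, there holds
\begin{equation}\label{keyineq}
v\Delta P+K\sqrt{2vP}\,|\nabla P|\geq\delta P^2.
\end{equation}
\end{lemma}

\begin{proof}
Take the gradient and the Laplacian of $vP=\frac12(1+|\nabla v|^2)$, and use \eqref{Pg}:
\begin{align}
v\nabla P+P\nabla v&=D^2v\,\nabla v,\label{d1}\\
v\Delta P&=|D^2v|^2-P\Delta v+(m-2)\langle\nabla v,\nabla P\rangle+\langle\nabla v,\nabla g\rangle.\label{d2}
\end{align}
Expanding $|D^2v-PI|^2\geq0$ gives
$$|D^2v|^2-P\Delta v\geq P\Delta v-NP^2=2\delta P^2+gP.$$
By \eqref{d1}, with $|\nabla v|^{q-2}\nabla v$ read as $0$ where $\nabla v=0$,
$$\langle\nabla v,\nabla g\rangle=\mu q|\nabla v|^{q-2}\langle\nabla v,\nabla P\rangle+g\left(qP-\frac{|\nabla v|^2}v\right).$$
Insert both in \eqref{d2} and put $b=(m-2)\nabla v+\mu q|\nabla v|^{q-2}\nabla v$. We obtain
$$v\Delta P-\langle b,\nabla P\rangle\geq2\delta P^2+g\left[(1+q)P-\frac{|\nabla v|^2}v\right].$$
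The bracket lies between $0$ and $3P$, because $|\nabla v|^2/v\leq2P$ and $1<q<2$. By \eqref{g} the right-hand side is therefore at least $\delta P^2$. Finally $|b|\leq K\sqrt{1+|\nabla v|^2}=K\sqrt{2vP}$.
\end{proof}

\subsection{Proof of Theorem E}

Let $\overline B_{2R}(x_0)\subset\Omega$. Since
$$\frac{2P}v=\frac{u^{p-1}}{\lambda^2}+\frac{|\nabla u|^2}{\beta^2u^2},$$
estimate \eqref{E1} follows, on letting $R\to d(x_0)/2$, if we show that $P/v\leq cR^{-2}$ at $x_0$. Equation \eqref{v} is unchanged when $v$ is replaced by $R^{-1}v(x_0+Rx)$, so we may take $x_0=0$ and $R=1$. Put
$$V=\max_{\overline B_1}v.$$
The constants below depend only on $N$, $p$ and $M_0$.
\medskip

\noindent{\it Step 1: The bound of $P$ by $V$.} Apply Lemma \ref{loc} in $B_1$ with $W=P$ and $a=2$. At the point $y$, inequality \eqref{keyineq} gives
$$\delta P^2\leq(4N+24)\frac{vP}{r^2}+4K\sqrt{2vP}\,\frac Pr.$$
For $X=r\sqrt{P(y)/v(y)}$ this reads $\delta X^2\leq4N+24+4\sqrt2KX$, so that $X^2\leq c_0$. Hence $\eta^2P\leq r^2P(y)\leq c_0V$ in $B_1$. As $\eta\geq\frac34$ in $\overline B_{1/2}$, we get, with $c_1=2c_0$,
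\begin{equation}\label{PV}
P\leq c_1V\quad\text{in }\overline B_{1/2}.
\end{equation}

\noindent{\it Step 2: The bound of $V$ by $v(0)$.} Let $0<\rho\leq\frac12$. Since $|\nabla\sqrt v|^2\leq P/2$, \eqref{PV} yields $\sqrt v\leq\sqrt{v(0)}+\rho\sqrt{c_1V/2}$ in $\overline B_\rho$. Therefore
\begin{equation}\label{small}
v\leq\Lambda:=2v(0)+c_1\rho^2V\quad\text{in }\overline B_\rho.
\end{equation}
Set $k=\frac{N-2+\delta}2$. By \eqref{Pg} and \eqref{g},
$$v\Delta v\geq(m-\delta)vP\geq(k+1)|\nabla v|^2,$$
which says that $v^{-k}$ is superharmonic. Comparison in the annulus $\rho\leq|x|\leq2$ gives
$$v^{-k}(x)\geq\Lambda^{-k}\rho^{N-2}\left(|x|^{2-N}-2^{2-N}\right).$$
Together with \eqref{small}, this shows that $v^{-k}\geq\frac12\Lambda^{-k}\rho^{N-2}$ in all of $\overline B_1$. Since $k\geq\frac12$,
$$V\leq4\rho^{-\theta}\Lambda=8\rho^{-\theta}v(0)+4c_1\rho^{2-\theta}V,\qquad\theta=\frac{N-2}k<2.$$
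Fix $\rho$ so small that $4c_1\rho^{2-\theta}\leq\frac12$. Then $V\leq16\rho^{-\theta}v(0)$, and \eqref{PV} gives $P(0)\leq c\,v(0)$. This proves \eqref{E1}.
\medskip

Now take $M_0=\epsilon_0$. From \eqref{E1} we have $u\leq cd^{-\frac2{p-1}}$ and $|\nabla u|\leq cu/d$, whence \eqref{E2}. For $\Omega=\R^N$ this forces $u=0$. For $\Omega=B_R\setminus\{0\}$ we have $d(x)=|x|$ when $|x|<\frac R2$, which is the last assertion.\qed

\section{The direct Bernstein method}

In this section $M>0$ and $n=\max\{N-1,1\}$.

\begin{lemma}\label{bern}
Let $w\in C^3(\overline B_R)$ satisfy $-\Delta w=F(w,t)$, where $t=|\nabla w|$ and $F$ is a positive $C^1$ function with $|tF_t|\leq LF$. Assume $t(0)>0$, and let $y$, $r$ be given by Lemma \ref{loc} for $W=t$ and some $a>0$. If
\begin{equation}\label{cond}
nt^2F_w\leq(1-\sigma)F^2\quad\text{at }y
\end{equation}
for some $\sigma>0$, then $rF\leq c_{N,a,L,\sigma}\,t$ at $y$.
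\end{lemma}

\begin{proof}
Choose coordinates with $\nabla w(y)=te_1$. At $y$ we have $\partial_it=w_{1i}$ and $\sum_{i\geq2}w_{ii}=-F-\partial_1t$, so
$$|D^2w|^2\geq|\nabla t|^2+\frac1n(F+\partial_1t)^2.$$
Bochner's identity reads $t\Delta t+|\nabla t|^2=|D^2w|^2-t^2F_w-tF_t\,\partial_1t$. With \eqref{cond} it gives
$$\sigma F^2\leq nt\Delta t+(2+nL)F|\nabla t|.$$
By Lemma \ref{loc}, $X=rF/t$ satisfies $\sigma X^2\leq c(1+X)$, and so it is bounded.
\end{proof}

To estimate the gradient at a point of $\Omega$, we take that point as the origin and assume $t(0)>0$. We apply the lemma with $R<d(0)$ and let $R\to d(0)$ at the end. Note that $R^at(0)\leq r^at(y)$, and in particular $t(0)\leq t(y)$.

\subsection{Proof of Theorems A, A$'$ and C}

Take $w=u$, $F=u^p+Mt^q$, $L=q$ and $a=\frac1{q-1}$. Whenever \eqref{cond} holds, the lemma gives $Mr\,t(y)^{q-1}\leq c$, hence
\begin{equation}\label{grad}
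|\nabla u(0)|\leq c_{N,q,\sigma}(MR)^{-\frac1{q-1}}.
\end{equation}
It remains to check \eqref{cond}. With $\tau=\frac{p-1}{2p}$, the weighted arithmetic-geometric mean inequality gives $u^{p\tau}(Mt^q)^{1-\tau}\leq\tau^\tau(1-\tau)^{1-\tau}F$. Squaring, and using $Np\,\tau^{2\tau}(1-\tau)^{2-2\tau}=M_\dagger^{(p+1)/p}$, we get
\begin{equation}\label{amgm}
nt^2F_w\leq Np\,u^{p-1}t^2\leq\left(\frac{M_\dagger}M\,t^{\frac{2p}{p+1}-q}\right)^{\frac{p+1}p}F^2.
\end{equation}

\noindent{\it Proof of Theorem A.} If $Mt(0)^{q-\frac{2p}{p+1}}\leq2M_\dagger$, then $t(0)$ is bounded by the first term of \eqref{A}. Otherwise \eqref{amgm} and $t(y)\geq t(0)$ give \eqref{cond} with $\sigma=\frac12$, and \eqref{grad} applies.\qed
\medskip

\noindent{\it Proof of Theorem A$'$.} From $Mt^q\leq F$ and $u^p\leq F$ we get
$$u^{p-1}t^2\leq\left(M^{-2}u^{2p-(p+1)q}\right)^{\frac1q}F^2.$$
If $c_{N,p,q}$ is small, \eqref{cond} thus holds with $\sigma=\frac12$. Letting $R\to\infty$ in \eqref{grad} shows that $u$ is a positive constant, which contradicts \eqref{eq}.\qed
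\medskip

\noindent{\it Proof of Theorem C.} Since $M_\dagger/M<1-\nu$, \eqref{amgm} gives \eqref{cond} with $\sigma=\nu$, and \eqref{grad} is \eqref{C}. A ground state would again be constant.\qed

\begin{remark}
Theorems A and C are worded in \cite{BGV} without a sign condition, positivity being the standing framework there. It cannot be dropped. Take $N=1$, $p=3$, $q=2$, $M=1$, and let $\phi>0$ be increasing with $\phi'^2=\phi^3+\frac32\phi^2+\frac32\phi+\frac34$. Then $u=-\phi$ solves $-u''=u^3+u'^2$ and blows up at a finite point with $|u'|\sim8d^{-3}$, contrary to \eqref{A}. As for Theorem C, changing $u$ into $-u$ changes $M$ into $-M$. For $\mu$ negative and large, the right-hand side of \eqref{v} has a first zero at some $|\nabla v|=s>0$. The one-dimensional solution with $v(0)=1$, $v'(0)=0$ is then convex with $|v'|<s$, hence entire and positive.
\end{remark}

\subsection{Proof of Theorem D}

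Take $w=\ln u$, so that
$$F=t^2+e^{(p-1)w}+Me^{(q-1)w}t^q,$$
and let $L=\max\{2,q\}$, $a=1$ and $\ell=\max\{p,q\}-1$. Then
$$t^2F_w\leq\ell\,t^2(F-t^2)\leq\frac\ell4F^2.$$
Since $(N-1)\ell<4$, condition \eqref{cond} holds with $\sigma=1-\frac{(N-1)\ell}4$. As $F\geq t^2$, Lemma \ref{bern} gives $Rt(0)\leq rt(y)\leq c$. Hence $|\nabla\ln u|\leq c/d$ in $\Omega$, with $c=c_{N,p,q}$.

Next let $B=B_R(x)$ with $R<d(x)/2$. In $\overline B$ we have $|\nabla w|\leq c/R$, and so $u\geq e^{-c}u(x)$. Integrating $u^{p-1}\leq-\Delta w$ over $B$ gives
$$\left(e^{-c}u(x)\right)^{p-1}\leq\frac{|\partial B|}{|B|}\,\frac cR=\frac{Nc}{R^2}.$$
This proves \eqref{E1} and excludes ground states. The bound for $\nabla u^a=au^a\nabla\ln u$ follows for every $a>0$.\qed

\end{document}
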